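\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\del}{\setminus}

\begin{document}

\sloppy

\title[Binary Matroids at the Critical Threshold]{Complete Caps and Binary Matroids at the Critical Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $\PG(r-1,2)$ has no complete cap with exactly $2^{r-2}$ points.
For each $n\geq 2$ and all large $r$, we also determine the exact maximum size
of a simple rank-$r$ $\PG(n-1,2)$-free binary matroid whose critical number exceeds $n$.
\end{abstract}

\maketitle

\section{Introduction}

A {\em cap} in $\PG(r-1,2)$ is a set of points containing no line;
in matroid terms it is a simple triangle-free binary matroid.
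A cap is {\em complete} if no larger cap contains it.
Davydov and Tombak~[\ref{dt}] showed that a complete cap with more than
$2^{r-2}$ points has $2^{r-2}+2^j$ points for some $j\geq 0$,
and Bruen and Wehlau~[\ref{bw}] described the structure of these caps.
We settle the boundary case that these results leave open.

\begin{theorem}\label{nocap}
For every integer $r\geq 2$, no complete cap in $\PG(r-1,2)$ has exactly $2^{r-2}$ points.
\end{theorem}

To our knowledge, this was first conjectured by Davydov, Faina and Pambianco~[\ref{dfp}].
Khatirinejad and Lison\v{e}k~[\ref{kl}] classified the complete caps with $r\leq 7$ by computer.
The missing size is isolated: for $r\geq 7$ there are complete caps of size
$2^{r-2}+1$ (see~[\ref{dt}]) and of size $2^{r-2}-1$ (see Section~\ref{completecaps}).
Extending a cap to a complete one gives the following consequence.

\begin{corollary}
Every cap in $\PG(r-1,2)$ with at least $2^{r-2}$ points lies in a complete cap
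with $2^{r-2}+2^j$ points, for some integer $j\geq 0$.
\end{corollary}

Let $M$ be a rank-$r$ restriction of $\PG(r-1,2)$.
Its {\em critical number} $\chi(M)$ is the least corank of a flat of $\PG(r-1,2)$ that avoids $M$.
It is {\em $\PG(n-1,2)$-free} if it contains no rank-$n$ flat of $\PG(r-1,2)$.
Confirming a conjecture of Geelen and Nelson~[\ref{gn}], Tidor~[\ref{tidor}] proved that
$\chi(M)\leq n$ whenever $M$ is $\PG(n-1,2)$-free and $|M|>\left(1-\frac{3}{2^n}\right)2^r$.
Constructions in~[\ref{gn}] show that the constant $1-\frac{3}{2^n}$, known as the
critical threshold of $\PG(n-1,2)$, cannot be lowered.
Our second theorem shows that the conclusion persists for some distance below the threshold,
and finds the exact size at which it fails.

\begin{theorem}\label{exact}
For integers $r\geq n\geq 2$, let $M$ be a simple rank-$r$ $\PG(n-1,2)$-free binary matroid
with $\chi(M)\geq n+1$. Then $|M|<\left(1-\frac{3}{2^n}\right)2^r$.
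Furthermore, if $r\geq 4^{n+5}$ and $h=\lfloor (r-n+1)/2\rfloor$, then
$$|M|\leq \left(1-\frac{3}{2^n}\right)2^r-2^{r-n-2h}\left(\binom{2h}{h}-4h-2\right),$$
and equality is attained for every such $r$ and $n$.
\end{theorem}

The subtracted term is asymptotic to $2^{r-n}\sqrt{2/(\pi r)}$.
The extremal examples come from a construction of Geelen and Nelson~[\ref{gn}].
For $n=2$ it is enough that $r\geq 283$.
The closest earlier work at this scale that we know of is that of Sanders~[\ref{sanders}],
on sumsets of sets whose density is $\frac12-O(r^{-1/2})$.

We first treat the case $n=2$ of Theorem~\ref{exact}.
A cap of critical number at least $3$ has an odd circuit in every hyperplane.
A short circuit limits the number of points off the hyperplane, by Harper's theorem~[\ref{harper}],
while the absence of short odd circuits limits the number of points on it,
by a theorem of Geelen~[\ref{geelen}].
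This reduces Theorem~\ref{nocap} to a statement about three sets, each the complement
of the sum of the other two, which we prove with Kneser's theorem and Menger's theorem.

For $n\geq 3$ we use a structure theorem of Campbell~[\ref{campbell}], together with
the hyperplane, cone and triangle-counting arguments of
Govaerts and Storme~[\ref{gs}], Tidor~[\ref{tidor}] and Campbell~[\ref{campbell}].
The case $n=3$ needs an additional argument, since that structure theorem fails
at the threshold itself for $M(K_5)$.

The graph-theoretic counterpart of Tidor's theorem is due to Goddard and Lyle~[\ref{gl}]:
a $K_t$-free graph on $k$ vertices with minimum degree above $\frac{2t-5}{2t-3}k$ is $(t+1)$-colourable.

\section{Preliminaries}

\subsection{Geometry}
All vector spaces are finite and over $\GF(2)$.
We regard a simple binary matroid as a set $E$ of non-zero vectors in an ambient space $V$,
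which $E$ need not span.
We write $\chi(E)$ for the least codimension of a subspace of $V$ disjoint from $E$;
this is unchanged if $V$ is replaced by the span of $E$.
A {\em hyperplane} is a subspace of codimension $1$, and the {\em density} of $X\subseteq V$ is $|X|/|V|$.
The set $E$ is {\em affine} if $\chi(E)\leq 1$; it is standard that this holds
if and only if $E$ has no circuit of odd size.

We use four known theorems. The first is from~[\ref{geelen}].

\begin{theorem}[Geelen]\label{AES}
Let $g\geq 5$ be odd. If $E\subseteq V\del\{0\}$ has no odd circuit with fewer than $g$ elements
and $|E|>g2^{1-g}|V|$, then $E$ is affine.
\end{theorem}

In particular, a cap of density greater than $\frac{5}{16}$ is affine.
The second is the geometric form of the main theorem of~[\ref{campbell}].

\begin{theorem}[Campbell]\label{flat}
For integers $r\geq n\geq 2$, if $E\subseteq \GF(2)^r\del\{0\}$ is $\PG(n-1,2)$-free and
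$|E|>\left(1-\frac{3}{2^n}\right)2^r$, then $E\cap K$ is a cap for some subspace $K$ of codimension $n-2$.
\end{theorem}

The other two are classical~[\ref{harper},~\ref{kneser}].
Let $B(m,j)$ be the set of vectors in $\GF(2)^m$ of Hamming weight at most $j$.

\begin{theorem}[Harper]\label{iso}
If $j\geq 0$ and $X\subseteq \GF(2)^m$ has $|X|\geq |B(m,j)|$, then $|X+B(m,1)|\geq |B(m,j+1)|$.
\end{theorem}

\begin{theorem}[Kneser]\label{kn}
If $X$ and $D$ are non-empty subsets of a finite abelian group, and $L=\{x: x+X+D=X+D\}$, then
$|X+D|\geq |X+L|+|D+L|-|L|$.
\end{theorem}

\subsection{Counting triangles}
For $X\subseteq V$ and $\gamma\in V^*$, let
$\widehat X(\gamma)=|V|^{-1}\sum_{x\in X}(-1)^{\gamma(x)}$.
If $X$ has density $\alpha$, then $\widehat X(0)=\alpha$, and Parseval's identity gives
$\sum_{\gamma\neq 0}\widehat X(\gamma)^2=\alpha(1-\alpha)$.
If $\gamma\neq0$ has kernel $H$, then
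$|V|\widehat X(\gamma)=|X\cap H|-|X\del H|$.

Let $t(X_1,X_2,X_3)$ be the number of triples in $X_1\times X_2\times X_3$ with sum zero, divided by $|V|^2$.
By orthogonality of characters,
\begin{equation}\label{eq:count}
t(X_1,X_2,X_3)=\sum_{\gamma\in V^*}\widehat{X_1}(\gamma)\widehat{X_2}(\gamma)\widehat{X_3}(\gamma).
\end{equation}
If $X_i$ has density $\alpha_i$, then the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:bias}
\alpha_1\alpha_2\alpha_3-t(X_1,X_2,X_3)\leq
\sqrt{\alpha_1(1-\alpha_1)\alpha_2(1-\alpha_2)}\,\max_{\gamma\neq 0}|\widehat{X_3}(\gamma)|.
\end{equation}

\section{Caps of critical number at least three}

For a positive integer $k$, let
$$\varphi(k)=4^{-k-1}\left(\binom{2k}{k}-4k-2\right).$$

\begin{lemma}\label{phi}
Both $\varphi(3)$ and $\varphi(4)$ exceed $\frac1{84}$.
For $k\geq 5$ the function $\varphi$ is positive and decreasing,
and $4\varphi(k)<1/\sqrt{\pi k}$.
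In particular, $\varphi(k)<\frac1{84}$ for $k\geq 141$.
\end{lemma}
\begin{proof}
We have $\varphi(3)=\frac{3}{128}$ and $\varphi(4)=\frac{13}{256}$.
If $c_k=\frac{1}{k+1}\binom{2k}{k}$, then
$$4^{k+2}\left(\varphi(k)-\varphi(k+1)\right)=2(c_k-6k-1).$$
This is positive for $k\geq 5$, because $c_5=42$ and $c_{k+1}\geq 2c_k$.
The standard estimate $\binom{2k}{k}\leq 4^k/\sqrt{\pi k}$ gives the upper bound and shows that
$\varphi(k)\to 0$, so $\varphi(k)>0$ for $k\geq 5$. Finally, $141\pi>21^2$.
\end{proof}

The next lemma amounts to the known value of the independence number of a folded cube.
We include the short proof.

\begin{lemma}\label{folded}
Let $C$ be a circuit of size $2k+1$ in a vector space $H$.
If $I\subseteq H$ is disjoint from $I+C$, then $I$ has density at most
$\frac12\left(1-4^{-k}\binom{2k}{k}\right)$.
\end{lemma}
\begin{proof}
By treating each coset of the span of $C$ separately, we may assume that $C$ spans $H$.
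Any two circuits of the same size are linearly equivalent, so we may take $H=\GF(2)^{2k}$ and
$C=\mathbf 1+B(2k,1)$, where $\mathbf 1$ is the all-ones vector.
If $|I|>|B(2k,k-1)|$, then Theorem~\ref{iso} gives
$$|I|+|I+C|>|B(2k,k-1)|+|B(2k,k)|=|H|,$$
which is impossible. Thus $|I|\leq |B(2k,k-1)|=\frac12\left(4^k-\binom{2k}{k}\right)$.
\end{proof}

\begin{theorem}\label{caps}
Let $A$ be a cap in $V=\GF(2)^r$ with $\chi(A)\geq 3$. Then $|A|<2^{r-2}$.
Furthermore, if $r\geq 283$ and $h=\lfloor (r-1)/2\rfloor$, then
$|A|\leq \left(\frac14-\varphi(h)\right)2^r$, and some rank-$r$ cap of critical number
at least $3$ attains this bound.
\end{theorem}
\begin{proof}
Let $\alpha$ be the density of $A$.
If $\alpha\leq \frac5{21}=\frac14-\frac1{84}$, then both bounds hold by Lemma~\ref{phi}.
So assume that $\alpha>\frac5{21}$.

Choose $\gamma\neq 0$ so that $\lambda=-\widehat A(\gamma)$ is as large as possible, and let $H=\ker\gamma$.
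By~(\ref{eq:count}),
$$0=t(A,A,A)\geq \alpha^3-\lambda\alpha(1-\alpha).$$
Fix $v\notin H$, and let $E=A\cap H$ and $I=(A\del H)+v$.
The density of $I$ in $H$ is
$$\alpha+\lambda\geq\frac{\alpha}{1-\alpha}>\frac5{16}.$$

Since $\chi(A)\geq 3$, the set $E$ is not affine.
Let $2k+1$ be the size of a shortest odd circuit of $E$.
Then $k\geq 2$ because $E$ is a cap, and $2k\leq \dim H=r-1$.
As $A$ is a cap, $I$ is disjoint from $I+E$, so Lemma~\ref{folded} applies.
For $k=2$ it would bound the density of $I$ by $\frac5{16}$; hence $k\geq 3$.
Bounding $|I|$ by Lemma~\ref{folded} and $|E|$ by Theorem~\ref{AES}, we get
$$2\alpha=\frac{|I|+|E|}{|H|}\leq
\frac12\left(1-4^{-k}\binom{2k}{k}\right)+\frac{2k+1}{4^k}=\frac12-2\varphi(k).$$
Thus $\varphi(k)\leq \frac14-\alpha<\frac1{84}$, so $k\geq 5$ by Lemma~\ref{phi}.
The same lemma now gives
$$\alpha\leq\tfrac14-\varphi(k)\leq \tfrac14-\varphi\left(\lfloor (r-1)/2\rfloor\right)<\tfrac14,$$
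which proves both bounds.

For equality, suppose first that $r=2h+1$. Following Geelen and Nelson~[\ref{gn}], let
$C=\mathbf 1+B(2h,1)$ and
$$A=\left(C\times\{0\}\right)\cup\left(B(2h,h-1)\times\{1\}\right).$$
The vectors in $C$ have weight at least $2h-1$, whereas a sum of two vectors of $C$,
or of two vectors of $B(2h,h-1)$, has weight at most $2h-2$.
So $A$ is a cap. It has rank $r$ and size $\left(\frac14-\varphi(h)\right)2^r$.

Let $W$ be a subspace of codimension at most $2$, and let $H=\GF(2)^{2h}\times\{0\}$.
If $W\subseteq H$, then $W$ has codimension at most $1$ in $H$, so it meets the odd circuit $C\times\{0\}$.
Otherwise $\{x:(x,1)\in W\}$ is the solution set of a consistent system of at most two linear equations,
so it contains a vector of weight at most $2$.
In either case $W$ meets $A$, and so $\chi(A)\geq 3$.

If $r=2h+2$, we take the preimage of this cap under a linear surjection $\GF(2)^r\to\GF(2)^{r-1}$.
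This is a spanning cap with the same density and the same critical number.
\end{proof}

\section{Complete caps}\label{completecaps}

\subsection{Maximal trios}
A {\em maximal trio} in a vector space $W$ is a triple $(B,C,D)$ of non-empty subsets of $W$ with
$$B=W\del(C+D),\qquad C=W\del(B+D),\qquad D=W\del(B+C).$$
The language of trios is that of Boothby, DeVos and Montejano~[\ref{bdm}].
Trios with $|B|+|C|+|D|>|W|$ are described by Kemperman's theorem (see~[\ref{bdm}]);
Even-Zohar and Lev~[\ref{el}] study the corresponding sumsets in binary spaces.
We need the case $|B|+|C|+|D|=|W|$.
We begin with a standard consequence of Kneser's theorem.

\begin{lemma}\label{twothirds}
Let $D$ be a spanning subset of a vector space $K$ with $0\in D$.
If $X\subseteq K$ is non-empty and $X+D\neq K$, then $|X+D|\geq |X|+\frac23|D|$.
\end{lemma}
\begin{proof}
Let $L$ be as in Theorem~\ref{kn}.
If $D$ met at most two cosets of $L$, then $D+L$ would be a subspace, and hence all of $K$;
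this would give $X+D=X+D+L=K$.
So $|D+L|\geq 3|L|$, and therefore
$|X+D|-|X|\geq |D+L|-|L|\geq\frac23|D|$.
\end{proof}

\begin{theorem}\label{trio}
No maximal trio $(B,C,D)$ in a binary vector space $W$ satisfies $|B|+|C|+|D|=|W|$.
\end{theorem}
\begin{proof}
Take a counterexample with $|W|$ as small as possible.
We may permute the three sets, and we may translate any two of them by a common vector.

In both parts of the proof we will have $0\in D_0\subseteq D$, where the span $K$ of $D_0$
is a proper subspace of $W$. In this situation $B$ and $C$ are disjoint.
For a coset $Q$ of $K$, let $g(Q)=|Q\del(B\cup C)|$. Then
\begin{equation}\label{eq:total}
\sum_Q g(Q)=|W|-|B|-|C|=|D|.
\end{equation}
Call $Q$ {\em mixed} if it meets both $B$ and $C$.
The subset $(B\cap Q)+D_0$ of $Q$ avoids $C$, so Lemma~\ref{twothirds} shows that
\begin{equation}\label{eq:mixed}
g(Q)\geq\tfrac23|D_0|\quad\text{for every mixed coset $Q$.}
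\end{equation}

\begin{claim}\label{spans}
None of $B$, $C$ and $D$ lies in a coset of a proper subspace of $W$.
\end{claim}
\begin{proof}
If one does, then we may assume that $0\in D$ and that $D$ spans a proper subspace $K$. Take $D_0=D$.
A coset of $K$ that avoids $B$ also avoids $B+D$, and so is contained in $C$.
Likewise, a coset that avoids $C$ is contained in $B$.
Hence $g(Q)=0$ unless $Q$ is mixed.
By~(\ref{eq:total}) and~(\ref{eq:mixed}), there is exactly one mixed coset $Q$, and $g(Q)=|D|$.

Fix $q\in Q$, and let $B'=(B\cap Q)+q$ and $C'=(C\cap Q)+q$.
As $D\subseteq K$, we have $B'=K\del(C'+D)$ and $C'=K\del(B'+D)$.
As $Q$ is the only mixed coset, $(B+C)\cap K=B'+C'$, so $D=K\del(B'+C')$.
Thus $(B',C',D)$ is a maximal trio in $K$ with $|B'|+|C'|+|D|=|K|$,
contrary to the choice of $W$.
\end{proof}

Let $b,c,d$ be the densities of $B,C,D$, labelled so that $d$ is the least.
Then $1-b=c+d\leq 2c$ and $1-c=b+d\leq 2b$.
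Since $|W|$ is a power of two, the densities are not all $\frac13$, so one of these inequalities is strict.
As $t(B,C,D)=0$, inequality~(\ref{eq:bias}) gives
$$\max_{\gamma\neq0}|\widehat D(\gamma)|\geq d\sqrt{\frac{bc}{(1-b)(1-c)}}>\frac d2.$$
So some coset of a hyperplane meets $D$ in a set $D_0$ with $|D_0|>\frac34|D|$.
After translating $B$ and $D$, we have $0\in D_0$, and the span $K$ of $D_0$ is a proper subspace.

Let $\Gamma$ be the graph on the cosets of $K$ in which $Q$ is adjacent to $Q+x$ for each $x\in D\del K$.
Let $\mathcal B$ and $\mathcal C$ be the sets of cosets that meet $B$ and $C$, respectively.
We allow a path to consist of a single vertex.

\begin{claim}\label{path}
If $P$ is a path in $\Gamma$ from $\mathcal B$ to $\mathcal C$, then $\sum_{Q\in P}g(Q)>\frac12|D|$.
\end{claim}
\begin{proof}
If $P$ has a mixed coset, then this follows from~(\ref{eq:mixed}).
Otherwise, we show that the sum is at least $|K|$, which is enough since $|K|\geq |D_0|$.
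This is clear if some coset on $P$ avoids $B\cup C$.
In the remaining case, $P$ has adjacent cosets $Q$ and $Q'=Q+x$, with $x\in D$,
such that $Q$ avoids $C$ and $Q'$ avoids $B$.
The sets $(B\cap Q)+x$ and $C\cap Q'$ are disjoint subsets of $Q'$, so
$g(Q)+g(Q')=2|K|-|B\cap Q|-|C\cap Q'|\geq |K|$.
\end{proof}

By Claim~\ref{spans}, the graph $\Gamma$ is connected and $|\mathcal B|,|\mathcal C|\geq 2$.
Every finite connected graph has a vertex that is not a cut vertex;
since $\Gamma$ is vertex-transitive, it has no cut vertex at all.
So no single vertex meets all paths from $\mathcal B$ to $\mathcal C$,
and Menger's theorem provides two vertex-disjoint such paths.
By Claim~\ref{path}, this contradicts~(\ref{eq:total}).
\end{proof}

\subsection{From trios to caps}

\begin{proof}[Proof of Theorem~\ref{nocap}]
Suppose that $A$ is a complete cap in $V=\GF(2)^r$ with $|A|=2^{r-2}$.
By Theorem~\ref{caps}, some subspace $W$ of codimension $2$ avoids $A$.
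Choose $x$ and $y$ with $V=W\oplus\langle x,y\rangle$, and write
$$A=(x+B)\cup(y+C)\cup(x+y+D),\qquad B,C,D\subseteq W.$$
Since $A$ is a complete cap, a non-zero vector lies outside $A$ exactly when it is a sum of two elements of $A$.
Such a sum lies in $x+y+W$ only if one summand is in $x+B$ and the other is in $y+C$.
Hence $D=W\del(B+C)$, and similarly for $B$ and $C$.
Also $|B|+|C|+|D|=|A|=|W|$.
If one of the three sets were empty, the other two would both equal $W$, which is impossible.
So $(B,C,D)$ is a maximal trio, contradicting Theorem~\ref{trio}.
\end{proof}

Complete caps with one point fewer do exist (see~[\ref{dfp}] for many constructions of small complete caps).
Here is an example for each $r\geq 7$.
Let $V=K\oplus U\oplus\langle v\rangle$, where $K=\GF(2)^3$ has standard basis $e_1,e_2,e_3$,
and let $a,b,c\in U$ be independent.
Let $I_0=I_a=\{0,\mathbf 1\}\subseteq K$, let $I_b$ be the set of odd-weight vectors of $K$,
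and let $I_x$ be the set of even-weight vectors of $K$ for every other $x\in U$. Then
$$A=\{e_1,e_2,e_3\}\cup\bigcup_{x\in U}(v+x+I_x)$$
is a cap of size $2^{r-2}-1$.
Each $I_x$ is a maximal independent set of the $3$-cube, so $A\cup(A+A)$ contains $v+U+K$.
It clearly contains $K$. It contains the rest of $U+K$ because $I_0+I_x=K$ for $x\notin\{0,a\}$,
and $(I_b+I_{a+b})\cup(I_c+I_{a+c})=K$. So $A$ is complete.

\section{$\PG(n-1,2)$-free binary matroids}

\subsection{Irreducible sets}
In this subsection $r\geq n\geq 3$, the ambient space is $V=\GF(2)^r$, and
$E\subseteq V\del\{0\}$ is $\PG(n-1,2)$-free. We write
$$Y=V\del E,\qquad u=2^{r-n},\qquad \epsilon=2^{-n-5}.$$
Call $E$ {\em irreducible} if $E\cap H$ contains a copy of $\PG(n-2,2)$ for every hyperplane $H$.

For $p\in E$, the {\em cone} at $p$ is $E_p=E\cap(E+p)$.
Its complement is $Y_p=Y\cup(Y+p)$, and both sets are invariant under translation by $p$.
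The cone is $\PG(n-2,2)$-free, since a copy of $\PG(n-2,2)$ in $E_p$ would span,
together with $p$, a copy of $\PG(n-1,2)$ in $E$.
The following estimates are essentially those of Tidor~[\ref{tidor}]; see also~[\ref{campbell}].

\begin{lemma}\label{basic}
If $E$ is irreducible, then
\begin{enumerate}
\item[(i)] $|Y\del H|\geq u$ for every proper subspace $H$;
\item[(ii)] $|Y\del W|\geq\frac32u$ for every subspace $W$ of codimension at least $2$;
\item[(iii)] $|Y_p|\leq 2\left(1-2^{-n}\right)|Y|$ for some $p\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $H$ is a hyperplane.
It contains an $(n-1)$-dimensional subspace $S$ with $S\del\{0\}\subseteq E$.
As $E$ is $\PG(n-1,2)$-free, each of the $u$ cosets of $S$ outside $H$ meets $Y$.

For (ii), we may assume that $W$ has codimension $2$.
Sum (i) over the three hyperplanes containing $W$; each element of $Y\del W$ is counted twice.

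For (iii), let $y$ be the density of $Y$.
By (i), $\widehat Y(\gamma)\leq y-2^{1-n}$ for all $\gamma\neq 0$. So~(\ref{eq:count}) gives
\begin{align*}
|V|^{-2}\sum_{p\in E}|Y\cap(Y+p)|&=y^2-t(Y,Y,Y)\\
&\geq y^2-y^3-\left(y-2^{1-n}\right)y(1-y)\\
&=2^{1-n}y(1-y).
\end{align*}
As $|E|=(1-y)|V|>0$, some $p\in E$ has $|Y\cap(Y+p)|\geq 2^{1-n}|Y|$, as required.
\end{proof}

\begin{lemma}\label{large}
If $n\geq 4$ and $|Y|\leq(3+\epsilon)u$, then $E$ is not irreducible.
\end{lemma}
\begin{proof}
Suppose that $E$ is irreducible, and take $p$ from Lemma~\ref{basic}(iii).
Then $|Y_p|<6u=3\cdot2^{r-(n-1)}$.
By Theorem~\ref{flat}, applied to $E_p$ with $n-1$ in place of $n$,
there is a subspace $K$ of codimension $n-3\geq1$ such that $E_p\cap K$ is a cap. Note that $|K|=8u$.

If $p\notin K$, then $E_p$ also meets $K+\langle p\rangle$ in a cap.
A cap has density at most $\frac12$, so this would give $|Y_p|\geq 8u$. Hence $p\in K$.

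If $E_p\cap K$ is not affine, then Theorem~\ref{AES} gives $|Y_p\cap K|\geq\frac{11}{16}|K|$.
So $|Y\cap K|\geq\frac12|Y_p\cap K|\geq\frac{11}4u$, and $|Y|\geq\frac{15}4u$ by Lemma~\ref{basic}(i),
a contradiction.

Therefore some hyperplane $W$ of $K$ is contained in $Y_p$.
We have $p\in W$, as otherwise $K\subseteq Y_p$. Thus $|Y\cap W|\geq\frac12|W|=2u$.
Since $W$ has codimension $n-2\geq 2$ in $V$, Lemma~\ref{basic}(ii) gives $|Y|\geq\frac72u$,
again a contradiction.
\end{proof}

For $n=3$ the matroid $M(K_5)$ is irreducible and has $|Y|=3u$, so Lemma~\ref{large} does not extend.
We bound the critical number instead.

\begin{lemma}\label{fano}
If $n=3$, the set $E$ is irreducible, and $|Y|\leq(3+\epsilon)u$, then $\chi(E)\leq 3$.
\end{lemma}
\begin{proof}
Here $|V|=8u$ and $\epsilon=2^{-8}$. Take $p$ from Lemma~\ref{basic}(iii).
Then $|Y_p|\leq\frac74(3+\epsilon)u<\frac{11}{16}|V|$, so the cap $E_p$ is affine by Theorem~\ref{AES}.
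Let $H$ be a hyperplane contained in $Y_p$.
We have $p\in H$, as otherwise $Y_p=V$; so $|Y\cap H|\geq 2u$.
Together with Lemma~\ref{basic}(i), this gives
$$u\leq|Y\del H|\leq(1+\epsilon)u\qquad\text{and}\qquad |E\cap H|\geq(2-\epsilon)u.$$

Fix $v\notin H$ and let $F=(Y\del H)+v\subseteq H$.
Call a $2$-dimensional subspace $L$ of $H$ {\em full} if $L\del\{0\}\subseteq E$.
By irreducibility, a full subspace exists.
Since $E$ is $\PG(2,2)$-free, $F$ meets each of the $u$ cosets in $H$ of each full subspace.
For the rest of the proof, densities and Fourier coefficients are taken in $H$ unless stated otherwise.
Let $f$ be the density of $F$, so that $\frac14\leq f\leq\frac{1+\epsilon}4$, and let
$\mu=\max_{\gamma\neq0}|\widehat F(\gamma)|$.

\begin{claim}\label{mu}
$\mu>\frac1{15}$.
\end{claim}
\begin{proof}
Let $T$ be the set of non-zero vectors that lie in a full subspace, and let $\tau$ be its density.
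If $L$ is full, then any two elements of $E\cap H$ in the same coset of $L$ have their sum in $E$,
and so lie in $T$. Hence $|(E\cap H)\del T|\leq u$, which gives $\tau\geq\frac{1-\epsilon}4$.

Let $x\in T$, and let $L$ be a full subspace containing $x$.
The set $F$ consists of a transversal of the cosets of $L$ and at most $\epsilon u$ further elements.
If $z\in F\cap(F+x)$, then $z$ or $z+x$ is one of these further elements.
So $|F\cap(F+x)|\leq 2\epsilon u=\frac\epsilon2|H|$, and therefore $t(F,T,F)\leq\frac\epsilon2\tau$.
By~(\ref{eq:bias}) and the bound $f(1-f)\leq\frac14$,
$$\mu\geq\left(2f^2-\epsilon\right)\sqrt{\frac{\tau}{1-\tau}}
\geq\left(\frac18-\epsilon\right)\sqrt{\frac{1-\epsilon}{3+\epsilon}}
=\frac{31}{256}\sqrt{\frac{255}{769}},$$
and this exceeds $\frac1{15}$.
\end{proof}

Let $W$ be the kernel in $H$ of a non-zero $\gamma$ with $|\widehat F(\gamma)|=\mu$; thus $|W|=2u$.
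The two cosets of $W$ in $H$ contain $2u(f+\mu)$ and $2u(f-\mu)$ elements of $F$, in some order.
By Claim~\ref{mu}, the smaller number is less than $\frac u2$.
If $W$ contained a full subspace, then both numbers would be at least $\frac u2$.
So $E\cap W$ is a cap.

One of the two cosets of $W$ in $V\del H$ contains $2u(f+\mu)$ elements of $Y$.
Its union with $W$ is a hyperplane of $V$, outside which $Y$ has at least $u$ elements by Lemma~\ref{basic}(i).
Hence
$$|Y\cap W|\leq|Y|-u-2u(f+\mu)<\left(\frac32+\epsilon-\frac2{15}\right)u<\frac{11}{16}|W|.$$
So the cap $E\cap W$ has density greater than $\frac5{16}$ in $W$, and it is affine by Theorem~\ref{AES}.
As $W$ has codimension $2$ in $V$, we conclude that $\chi(E)\leq 3$.
\end{proof}

\subsection{The extremal size}

\begin{proof}[Proof of Theorem~\ref{exact}]
Represent $M$ by a set $E$ in $V=\GF(2)^r$, and let $Y=V\del E$ and $u=2^{r-n}$.
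The two bounds in the theorem say that $|Y|>3u$, and that $|Y|\geq(3+4\varphi(h))u$ when $r\geq 4^{n+5}$.
For such $r$ we have $h\geq\frac r3$, so Lemma~\ref{phi} gives $4\varphi(h)<2^{-n-5}$.
We may therefore assume that
$$|Y|\leq\left(3+2^{-n-5}\right)u.$$

Suppose that $n\geq 3$. Since $\chi(E)\geq n+1$, Lemmas~\ref{large} and~\ref{fano} show that $E$ is not irreducible.
So there is a hyperplane $H$ such that $E\cap H$ is $\PG(n-2,2)$-free.
Moreover, $\chi(E\cap H)\geq n$ and $|H\del E|\leq|Y|$.
Replacing $(V,E,r,n)$ by $(H,E\cap H,r-1,n-1)$ leaves $u$ unchanged and preserves the displayed inequality,
so this step can be repeated.

After $n-2$ steps we reach a subspace $K$ of dimension $r-n+2$ such that
$E\cap K$ is a cap with $\chi(E\cap K)\geq 3$.
As $|K|=4u$, Theorem~\ref{caps} gives $|Y|\geq|K\del E|>3u$.
If $r\geq 4^{n+5}$, then $\dim K\geq 283$ and $h=\lfloor(\dim K-1)/2\rfloor$,
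so the same theorem gives $|Y|\geq(3+4\varphi(h))u$.

For equality, let $K$ be a subspace of $V$ of codimension $n-2$,
let $A\subseteq K$ be the extremal cap from Theorem~\ref{caps}, and let $E=A\cup(V\del K)$.
This set spans $V$, and its complement has size $(3+4\varphi(h))u$.
Every $n$-dimensional subspace meets $K$ in dimension at least $2$, so $E$ is $\PG(n-1,2)$-free.
Every subspace that avoids $E$ lies in $K$, so $\chi(E)=n-2+\chi(A)\geq n+1$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bdm}
T. Boothby, M. DeVos, A. Montejano,
A new proof of Kemperman's theorem,
Integers 15 (2015).

\item\label{bw}
A. A. Bruen, D. L. Wehlau,
Long binary linear codes and large caps in projective space,
Des. Codes Cryptogr. 17 (1999), 37--60.

\item\label{campbell}
R. Campbell,
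Dense $\PG(n-1,2)$-free binary matroids,
arXiv:1605.06546 [math.CO].

\item\label{dfp}
A. A. Davydov, G. Faina, F. Pambianco,
Constructions of small complete caps in binary projective spaces,
Des. Codes Cryptogr. 37 (2005), 61--80.

\item\label{dt}
A. A. Davydov, L. M. Tombak,
Quasiperfect linear binary codes with distance 4 and complete caps in projective geometry,
Problems of Information Transmission 25 (1989), 265--275.

\item\label{el}
C. Even-Zohar, V. F. Lev,
Small asymmetric sumsets in elementary abelian 2-groups,
Discrete Math. 313 (2013).

\item\label{geelen}
J. Geelen,
A geometric version of the Andr\'asfai--Erd\H{o}s--S\'os theorem,
Adv. in Appl. Math. 59 (2014), 1--7.

\item\label{gn}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
arXiv:1406.2588 [math.CO].

\item\label{gl}
W. Goddard, J. Lyle,
Dense graphs with small clique number,
J. Graph Theory 66 (2011), 319--331.

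\item\label{gs}
P. Govaerts, L. Storme,
The classification of the smallest nontrivial blocking sets in $\PG(n,2)$,
J. Combin. Theory Ser. A 113 (2006), 1543--1548.

\item\label{harper}
L. H. Harper,
Optimal numberings and isoperimetric problems on graphs,
J. Combin. Theory 1 (1966), 385--393.

\item\label{kl}
M. Khatirinejad, P. Lison\v{e}k,
Classification and constructions of complete caps in binary spaces,
Des. Codes Cryptogr. 39 (2006), 17--31.

\item\label{kneser}
M. Kneser,
Ein Satz \"uber abelsche Gruppen mit Anwendungen auf die Geometrie der Zahlen,
Math. Z. 61 (1955), 429--434.

\item\label{sanders}
T. Sanders,
Green's sumset problem at density one half,
Acta Arith. 146 (2011), 91--101.

\item\label{tidor}
J. Tidor,
Dense binary $\PG(t-1,2)$-free matroids have critical number $t-1$ or $t$,
arXiv:1508.07278 [math.CO].

\end{list}

\end{document}
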